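\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}^\alpha}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\tom}{\tilde\omega}

\begin{document}

\title{\bf Maximal H\"older--Zygmund regularity of every order for mixed
parabolic problems with fractional time derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the data for which a mixed problem with Caputo derivative of
order $\alpha$ has maximal H\"older--Zygmund regularity of order $\theta$, for
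all $\alpha\in(0,2)$ and all $\theta>0$. Systems of any even order and general
boundary conditions are allowed. This extends two theorems of Guidetti on
second order Dirichlet problems, which require
$\theta\in(0,2)\setminus\{1\}$ and $\alpha\theta<2$. At the critical exponents
we find nonlocal compatibility conditions. We also prove that our ellipticity
assumptions are necessary.
\end{abstract}

\section{Introduction}

We consider the mixed problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\D u=A(x,D_x)u+f & \text{in } [0,T]\times\Ob,\\[3pt]
B_j(x,D_x)u=g_j,\quad 1\le j\le mN, & \text{on } [0,T]\times\dO,\\[3pt]
u(0)=u_0,\quad D_tu(0)=u_1 \text{ if }\alpha>1. &
\end{array}\right.
\end{equation}
Here $\D$ is the Caputo derivative of order $\alpha\in(0,2)$, $A$ is an
$N\times N$ system of order $d=2m$, and $B_j$ has order $m_j<d$. We ask for
which data both $\D u$ and the space derivatives of $u$ of order $d$ have a
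prescribed regularity $\theta$.

The closest earlier work is that of Guidetti \cite{Gu}. He answers this
question, in two classes of solutions, for a scalar second order equation with
Dirichlet conditions, assuming
\begin{equation}\label{old}
0<\theta<2,\qquad \theta\ne1,\qquad \alpha\theta<2 .
\end{equation}
Theorems \ref{T1} and \ref{T2} below treat the same two classes. They remove
all three restrictions and apply to general parameter-elliptic problems of the
form \eqref{P}. Further conditions on the data are then needed, as the examples
in Remark \ref{ex} show. Theorem \ref{T3} states that parameter-ellipticity
cannot be weakened.

For $\alpha=1$, general mixed problems were studied by Solonnikov \cite{So} in
anisotropic H\"older spaces, and by Guidetti \cite{Gu98} in spaces of functions
which are H\"older continuous only in $x$. For fractional $\alpha$, the
abstract theory is due to Cl\'ement, Gripenberg and Londen \cite{CGL1,CGL2};
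see also \cite{Gu17}. Second order boundary value problems with $\alpha<1$ are
solved in H\"older spaces in \cite{Kr,KPV}, and compatibility conditions in
Sobolev spaces are discussed in \cite{KY}. In $\R^n$ there are results of
arbitrary order: see Degtyarev \cite{De} for anisotropic H\"older spaces, and
Choi and Ryu \cite{CR} for H\"older--Zygmund regularity in $x$, with $\alpha<1$
and zero initial data. The papers \cite{KPV,CR} allow time dependent
coefficients, which we do not consider. Nonlocal compatibility conditions at
critical exponents go back to Grisvard \cite{Gr}. We know of no earlier
characterization of the data of \eqref{P} for all $\alpha$ and $\theta$, even
for the Dirichlet Laplacian.

\medskip
We fix the notation. For $r>0$, $\Lambda^r=B^r_{\infty,\infty}$ is the H\"older
space $C^r$ if $r\notin\N$, and the Zygmund space if $r\in\N$. Its norm is
$\|\cdot\|_r$, and $\|\cdot\|_0$ is the supremum norm. The underlying set is
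$\Ob$ unless another is indicated. We write $\mB^r(K)$ for the space of
functions in $C([0,T];C(K))$ which are bounded with values in $\Lambda^r(K)$.

We put $I^\alpha v(t)=\Gamma(\alpha)^{-1}\int_0^t(t-t')^{\alpha-1}v(t')\,dt'$.
As in \cite{Gu}, $\D u=y$ means that $y$ is continuous and
$u=u(0)+tD_tu(0)+I^\alpha y$, the middle term being absent if $\alpha\le1$. The
values are taken in $C(\Ob)$ or $C(\dO)$. \emph{We set $u_1=0$ if
$\alpha\le 1$.}

Functions on $[0,T]$ are extended by zero to $t<0$. With
$\Delta_hv(t)=v(t)-v(t-h)$, let
\[
\omega_k(v,\tau)=\sup_{0<h\le\tau}\ \sup_{t\le T}\|\Delta_h^kv(t)\|,\qquad
\tom_k(v,\tau)=\sup_{0<h\le\tau}\ \sup_{kh\le t\le T}\|\Delta_h^kv(t)\| .
\]
Thus $\tom_k$ is the usual modulus of smoothness on $[0,T]$, while $\omega_k$
also measures the vanishing of $v$ at $t=0$. In these moduli and in the symbol
$O(\cdot)$, which refers to $\tau\to0$, the norm is $\|\cdot\|_0$ unless we say
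otherwise. \emph{The parameters $\tau,\ep\in(0,1]$ are always linked by}
\[
\ep^d=\tau^\alpha .
\]

Our assumptions are as follows; the sign $\#$ denotes principal parts.

\medskip
{\it
(A1) $\alpha\in(0,2)$, $\theta>0$, and $\nu\ge\theta$ is not an integer.
$\Omega\subset\R^n$ is a bounded open set of class $C^{d+\nu}$.

\smallskip
(A2) $A=\sum_{|\rho|\le d}a_\rho(x)D_x^\rho$, with
$a_\rho\in C^\nu(\Ob;\C^{N\times N})$, and
$B_j=\sum_{|\rho|\le m_j}b_{j\rho}(x)D_x^\rho|_{\dO}$, with $0\le m_j<d$ and
$b_{j\rho}\in C^{d+\nu-m_j}(\dO;\C^{1\times N})$.

\smallskip
(A3) Let $\Sigma=\{\lambda:|\arg\lambda|\le\alpha\pi/2\}\cup\{0\}$. The matrix
$\lambda-A^\#(x,i\xi)$ is invertible for $x\in\Ob$ and
$(\xi,\lambda)\in(\R^n\times\Sigma)\setminus\{0\}$.

\smallskip
(A4) Let $x\in\dO$ have inner normal $\mathbf n$, let $\xi$ be tangent at $x$,
$\lambda\in\Sigma$ and $(\xi,\lambda)\ne0$. Then $w=0$ is the only bounded
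solution on $\{\sigma\ge0\}$ of
$\lambda w=A^\#(x,i\xi+\mathbf nD_\sigma)w$ such that
$B_j^\#(x,i\xi+\mathbf nD_\sigma)w(0)=0$ for all $j$.
}

\medskip
If $\theta\notin\N$ one may take $\nu=\theta$, as in \cite{Gu}. If
$\theta\in\N$ we require an arbitrarily small amount of additional smoothness.

Let $E$ be a linear extension operator from $\Ob$ to $\R^n$, bounded in
$\|\cdot\|_r$ for $0\le r\le d+\nu$. Let $\varphi$ be a Schwartz function whose
Fourier transform equals $1$ near $0$. We use the smoothing operators
$S_\ep v=\ep^{-n}\varphi(\cdot/\ep)*Ev$.

For each $j$, let $k_j$ be the least integer $k\ge0$ with $m_j+dk\ge\theta$,
and put
\[
q_j=m_j+dk_j\in[\theta,\theta+d),\qquad
\beta_j=\frac\alpha d(d+\theta-q_j)\in(0,\alpha].
\]
For $0\le k\le k_j$, the operator $L_{jk}=B_jA^k$ is bounded from
$C^{m_j+dk}(\Ob)$ to $C(\dO)$, since it involves fewer than $\theta$
derivatives of the $a_\rho$. We write $L_j=L_{jk_j}$ and
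$\theta_1=d+\theta-d/\alpha$.

The first class of solutions is defined by

\medskip
{\it (B) \quad $u\in\mB^{d+\theta}(\Ob)$, and $\D u$ exists and belongs to
$\mB^\theta(\Ob)$.}

\begin{theorem}\label{T1}
Assume (A1)--(A4). Problem \eqref{P} has at most one solution satisfying (B).
It has one if and only if the following hold.

(I) $f\in\mB^\theta(\Ob)$.

(II) $u_0\in\Lambda^{d+\theta}$ and, if $\alpha>1$, $u_1\in\Lambda^{\theta_1}$.

(III) $g_j\in\mB^{d+\theta-m_j}(\dO)$ for every $j$.

(IV) For every $j$, the derivatives in the recursion
\[
g_{j0}=g_j,\qquad g_{j,k+1}=\D g_{jk}-L_{jk}f\qquad(0\le k<k_j)
\]
exist. For $0\le k<k_j$, $g_{jk}(0)=L_{jk}u_0$ and, if $\alpha>1$,
$D_tg_{jk}(0)=L_{jk}u_1$.

(V) For every $j$, the function $h_j=g_{jk_j}$ has the following property. If
$q_j>\theta$, then $h_j\in\Lambda^{\beta_j}([0,T];C(\dO))$, $h_j(0)=L_ju_0$,
and
\begin{align}
D_th_j(0)&=L_ju_1 &&\text{if }\beta_j>1,\label{Va}\\
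\tau^{-1}\big(h_j(\tau)-h_j(0)\big)-L_jS_\ep u_1&=O(1)
&&\text{if }\beta_j=1.\label{Vb}
\end{align}
If $q_j=\theta$, then, with $U=u_0+tu_1+I^\alpha(f+Au_0)$,
\begin{equation}\label{V}
\omega_2(h_j-L_jS_\ep U,\tau)=O(\tau^{\beta_j}).
\end{equation}
\end{theorem}

To compare with \cite[Theorem 1.1]{Gu}, let $m=N=1$, let $B_1=\gamma$ be the
trace, and let $0<\theta<2$. Then (A3) is the angle condition of \cite{Gu}, and
(A4) follows from it. We have $k_1=1$, $L_1=\gamma A$, $\beta_1=\alpha\theta/2$
and $h_1=\D g-\gamma f$. For $\alpha\theta<2$ we recover the conditions of
\cite{Gu}, with two refinements: the boundedness of $\D g$ in $C^\theta(\dO)$
is redundant, and for $\theta_1=1$ the space for $u_1$ is the Zygmund class.
For $\alpha\theta>2$ one must add \eqref{Va}, and for $\alpha\theta=2$ one must
add \eqref{Vb}.

Now put $b=\alpha\theta/d$. The second class of solutions is defined by

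\medskip
{\it (D) \quad $u$ satisfies (B), and $\D u,\ Au\in\Lambda^b([0,T];C(\Ob))$.}

\begin{theorem}\label{T2}
Assume (A1)--(A4). If $\theta<d$ or $\alpha=1$, then \eqref{P} has a solution
satisfying (D) if and only if (I)--(V) hold and

(VI) $f\in\Lambda^b([0,T];C(\Ob))$.

\noindent If $\theta\ge d$ and $\alpha\ne1$, it has such a solution if and only
if (I)--(VI) hold and

(VII) for every $j$, $\D g_j\in\Lambda^{\alpha(\theta-m_j)/d}([0,T];C(\dO))$,
and the function $Y=f+Au_0+tAu_1$ satisfies, uniformly for $0\le t\le\tau$,
\[
AS_\ep Y(t)=O(\ep^{\theta-d}),\qquad
\D g_j(t)-B_jS_\ep Y(t)=O(\ep^{\theta-m_j}).
\]
\end{theorem}

For $\theta>d$, (VII) forces $A(Au_0+f(0))=0$ throughout $\Omega$, a constraint
which is absent for $\alpha=1$. An interior constraint for a different class of
solutions appears in \cite{De}.

\begin{theorem}\label{T3}
Assume only (A1)--(A2). If \eqref{P} has a unique solution satisfying (B) for
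all data satisfying (I)--(V), then (A3) and (A4) hold.
\end{theorem}

Section \ref{s2} collects the tools. In Section \ref{s3} we prove Theorem
\ref{T1}. We first solve the Cauchy problem in $\R^n$. The necessity of
(IV)--(V), applied to this solution, shows that the error in the boundary
conditions is regular in time, and this error is then removed one time scale at
a time. Sections \ref{s4} and \ref{s5} contain the proofs of Theorems \ref{T2}
and \ref{T3}.

\section{Preliminaries}\label{s2}

We fix an integer $M\ge4+2\theta/d$ and a number $\eta$ such that
\[
0<\eta<\min\{\alpha,2-\alpha\},\qquad
s:=\theta-\eta d/\alpha\in(0,\infty)\setminus\N .
\]
Then $\eta<1$ and $s<\theta<d+s$. We put $\tau_l=2^{-l}$ and
$\ep_l=\tau_l^{\alpha/d}$. We use the scaled norms
$|v|_{r,\ep}=\|v\|_0+\ep^r\|v\|_r$. On
$\mY^r=\Lambda^r(\Ob)\times\prod_j\Lambda^{d+r-m_j}(\dO)$ we set
\[
|(F,G)|_{r,\ep}=\ep^d|F|_{r,\ep}+\sum_j\ep^{m_j}|G_j|_{d+r-m_j,\ep}.
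\]
Constants are independent of $\tau$ and $\ep$. The next lemma lists standard
facts (see \cite{Lu,Tr}).

\begin{lemma}\label{spaces}
Let $0<r\le d+\nu$ and $q\in\N_0$.

(I) If $0\le r_0<r$ and $0<\xi<1$, then
$(\Lambda^{r_0},\Lambda^r)_{\xi,\infty}=\Lambda^{(1-\xi)r_0+\xi r}$, where
$\Lambda^0$ stands for the bounded continuous functions. If $0<r'<r$ and $q<r$,
then $|v|_{r',\ep}+\ep^q\|v\|_{C^q}\le C|v|_{r,\ep}$.

(II) If $0<r'<r$ and $|v_l|_{r,\ep_l}\le\ep_l^{r'}$ for $l\ge0$, then
$\|\sum_lv_l\|_{r'}\le C$.

(III) $\|S_\ep v\|_{C^q}\le C\ep^{-q}\|v\|_0$, and
$\|S_\ep v\|_{r'}\le C\ep^{r-r'}\|v\|_r$ if $r'\ge r$. Moreover,
\[
\|v-S_\ep v\|_{C^q}\le C\ep^{r-q}\|v\|_r\ \ (q<r),\qquad
\|S_\ep v\|_{C^q}\le C\ep^{r-q}\|v\|_r\ \ (q>r).
\]
\end{lemma}

By (I), $\mB^r\subset C([0,T];\Lambda^{r'})$ for $r'<r$. Bounds in $\Lambda^r$
pass to uniform limits, so time integrals of elements of $\mB^r$ can be
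estimated in $\Lambda^r$ in the usual way.

We also need three classical facts on moduli of smoothness
\cite[Chapters 2 and 6]{DL}. They hold for $v\in C([0,T];C(K))$, by applying
the scalar statements at each point of $K$. First, if $0<\beta<k$, then
$v\in\Lambda^\beta([0,T];C(K))$ if and only if $\tom_k(v,\tau)=O(\tau^\beta)$.
Second (Whitney), on $[0,\tau]$ and on $[0,k\tau]$, $v$ differs by at most
$C\tom_k(v,\tau)$ from its interpolation polynomial at $k$ equidistant nodes.
Third (Marchaud),
\begin{equation}\label{march}
\tom_k(v,\tau)\le C\tau^k\Big(\sup_t\|v(t)\|_0+
\int_\tau^Tt^{-k-1}\tom_{k+1}(v,t)\,dt\Big).
\end{equation}

\begin{lemma}\label{mod}
(I) If $v\in C([0,T];C(K))$, $k\ge2$ and $k\tau\le T$, then $\omega_k(v,\tau)$
is comparable to $\tom_k(v,\tau)+\sup_{0\le t\le\tau}\|v(t)\|_0$.

(II) If $X$ is a Banach space, $v\in C([0,T];X)$ and $k\ge0$, then, in the norm
of $X$, $\omega_{k+2}(I^\alpha v,\tau)\le C\tau^\alpha\omega_k(v,\tau)$.

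(III) If moreover $v(0)=0$ and $v$ has finite H\"older seminorm $[v]_\eta$,
then $\omega_2(I^\alpha v,\tau)\le C\tau^{\alpha+\eta}[v]_\eta$.
\end{lemma}

\begin{proof}
(I) For $t<\tau$ we have $\Delta_\tau^kv(t)=v(t)$, which gives one inequality.
The differences not counted in $\tom_k$ involve only values of $v$ on
$[0,k\tau]$. By Whitney's theorem these are controlled by $\tom_k(v,\tau)$ and
the values on $[0,\tau]$, because the supremum of a polynomial of degree less
than $k$ on $[0,k\tau]$ is controlled by its supremum on $[0,\tau]$.

(II)--(III) With $J(\sigma)=\Delta_1^2(\sigma_+^{\alpha-1})/\Gamma(\alpha)$ we
have
\[
\Delta_h^2I^\alpha v(t)=h^\alpha\int_0^\infty J(\sigma)v(t-h\sigma)\,d\sigma .
\]
At infinity $|J(\sigma)|\le C\sigma^{\alpha-3}$, so $(1+\sigma^\eta)J$ is
integrable. Applying $\Delta_h^k$ gives (II). Also
$\int_0^RJ=\Delta_1^2(R^\alpha)/\Gamma(\alpha+1)\to0$ as $R\to\infty$. So we
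may subtract $v(t)$ from $v(t-h\sigma)$, and (III) follows.
\end{proof}

For a kernel $\psi$ on $\R$ we write $\psi_\tau=\tau^{-1}\psi(\cdot/\tau)$, and
$\hat\psi$ is its Laplace transform. The following one-sided Calder\'on formula
is in the spirit of Rychkov \cite{Ry}.

\begin{lemma}\label{cald}
There are $\Phi,\psi,\zeta\in C_c^\infty((0,\infty))$ such that $\hat\zeta$
vanishes to order $M$ at $0$ and, for all $v\in C([0,T];X)$,
\begin{equation}\label{psi}
\sup_{t\le T}\|\psi_\tau*v(t)\|\le C\omega_M(v,\tau).
\end{equation}
If $v(0)=0$, then, uniformly on $[0,T]$,
\begin{equation}\label{rep}
v=\Phi*v+\sum_{l\ge1}\zeta_{\tau_l}*\psi_{\tau_l}*v .
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty((0,1))$ with integral $1$, and let
$p=\sum_{i=1}^M(-1)^{i+1}\binom Mi\chi_i$. Then
$v-p_\tau*v=\int\chi(\sigma)\Delta_{\sigma\tau}^Mv\,d\sigma$, and $\hat p-1$
vanishes to order $M$ at $0$. Put
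\[
\psi=p-p_2,\qquad \Phi=3p*p-2p*p*p,\qquad
\zeta=3(p+p_2)-2(p*p+p*p_2+p_2*p_2).
\]
Then $\hat\zeta$ vanishes to order $M$, and \eqref{psi} follows from
$\omega_M(v,2\tau)\le2^M\omega_M(v,\tau)$. Since $\Phi-\Phi_2=\zeta*\psi$, the
partial sums in \eqref{rep} are $\Phi_{\tau_l}*v$. They converge to $v$ because
$\int\Phi=1$.
\end{proof}

Next we recall the Schauder theory of elliptic problems with a parameter. We
write $B=(B_j)_j$.

\begin{proposition}\label{ell}
Assume (A1)--(A4). There is $\phi\in(\alpha\pi/2,\pi)$ with the following
properties.

(I) For each $r\in(0,\nu]\setminus\N$ there is $R\ge1$ such that, if
$|\lambda|\ge R$ and $|\arg\lambda|\le\phi$, then $(\lambda-A,B)$ is an
isomorphism of $\Lambda^{d+r}$ onto $\mY^r$, and
\begin{equation}\label{ag}
|v|_{d+r,\ep}\le C|(\lambda v-Av,Bv)|_{r,\ep},\qquad \ep=|\lambda|^{-1/d}.
\end{equation}

(II) If $v\in\Lambda^{d+s}$ and $(Av,Bv)\in\mY^\theta$, then
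$v\in\Lambda^{d+\theta}$ and
$\|v\|_{d+\theta}\le C(\|(Av,Bv)\|_{\mY^\theta}+\|v\|_{d+s})$.

(III) $A$ has an extension to $\R^n$ for which (I) and (II) hold in $\R^n$,
without boundary operators.
\end{proposition}

\begin{proof}
This is classical; we recall how it follows from \cite{ADN,Ag,AV}.

(I) By compactness, (A3)--(A4) persist for $|\arg\lambda|\le\phi$, for some
$\phi>\alpha\pi/2$. The bounded solutions of the differential equation in (A4)
form a space of dimension $mN$. Indeed, this is true for $\xi=0$ because $d$ is
even, and the set of parameters is connected. Hence, for $|\vartheta|\le\phi$,
the system $e^{i\vartheta}(-D_y^2)^m-A$ is properly elliptic in $\R\times\Ob$,
and $B$ satisfies the complementing condition.

The Schauder estimate \cite[Theorem 9.3]{ADN} bounds the $C^{d+r}$ norm of a
function on this cylinder by its supremum, the $C^r$ norm of its image, and the
$C^{d+r-m_j}$ norms of its boundary data. Following Agmon \cite{Ag}, we apply
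it to $e^{iy/\ep}v(x)$, with $\vartheta=\arg\lambda$. For noninteger $r'$, the
$C^{r'}$ norm of $e^{iy/\ep}w(x)$ is comparable to $\ep^{-r'}|w|_{r',\ep}$. We
obtain \eqref{ag} with an additional term $C\ep^{d+r}\|v\|_0$, which is
absorbed for large $R$.

For surjectivity, map $\Ob$ onto a smooth domain by a $C^{d+\nu}$
diffeomorphism, and mollify the coefficients. The mollified problems satisfy
\eqref{ag} with uniform $R$ and $C$. Each of them is solvable for smooth data
and large $|\lambda|$ by \cite{AV}. By \eqref{ag} and the Arzel\`a--Ascoli
theorem, it is then solvable for data in $\mY^r$. The continuity method extends
this to all the stated $\lambda$. A second use of Arzel\`a--Ascoli removes the
mollification.

(II) Fix a large $\lambda>0$. By (I) with $r=s$ and $r=\nu$, and interpolation,
$(\lambda-A,B)$ maps $\Lambda^{d+\theta}$ isomorphically onto $\mY^\theta$. It
is injective on $\Lambda^{d+s}$, and $\Lambda^{d+s}\subset\Lambda^\theta$.

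(III) Extend the coefficients and take $\chi A-(1-\chi)(-\Delta)^m$, where
$0\le\chi\le1$ is a cutoff equal to $1$ on $\Ob$ and supported close to it. The
eigenvalues of $-A^\#(x,i\xi)$, $\xi\neq0$, lie in the open sector of
half-angle $(1-\alpha/2)\pi$. Convex combinations with $|\xi|^d$ stay in this
sector, so (A3) is preserved. The estimate follows as in (I), and surjectivity
by the continuity method along the segment to $-(-\Delta)^m$.
\end{proof}

The following theorem is due to Cl\'ement, Gripenberg and Londen
\cite{CGL1,CGL2}. We use it in the form recalled at the end of
\cite[Section 2]{Gu}.

\begin{theorem}\label{CGL}
Let $A$ be a closed operator in a Banach space $X$, with
$\|(\lambda-A)^{-1}\|\le C|\lambda|^{-1}$ for $|\lambda|\ge R$,
$|\arg\lambda|\le\phi$, where $\alpha\pi/2<\phi<\pi$. Write
$X_\xi=(X,D(A))_{\xi,\infty}$, and let $0<\xi<1$, $\alpha\xi<1$. Let
$f\in C([0,T];X)$ be bounded in $X_\xi$, $u_0\in D(A)$, $Au_0\in X_\xi$ and, if
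$\alpha>1$, $u_1\in X_{\xi+1-1/\alpha}$. Then $\D u=Au+f$ has a solution
$u\in C([0,T];D(A))$ with these initial data, and $\D u$, $Au$ are bounded in
$X_\xi$.
\end{theorem}

\begin{proposition}\label{whole}
Assume (A1)--(A4) and conditions (I)--(II) of Theorem \ref{T1}. Then there is
$\tilde u$ satisfying (B), the differential equation and the initial conditions
in \eqref{P}.
\end{proposition}

\begin{proof}
We work in $\R^n$, with the extended operator and the data $Ef$, $Eu_0$,
$Eu_1$. Write $s=r+kd$, with $0<r<d$ and $k\in\N_0$. For $F\in\Lambda^r(\R^n)$
and $\ep=|\lambda|^{-1/d}$,
\[
(\lambda-A)^{-1}F=\lambda^{-1}S_\ep F+(\lambda-A)^{-1}F',\qquad
F'=F-S_\ep F+\lambda^{-1}AS_\ep F .
\]
Lemma \ref{spaces}(III) gives $|F'|_{r,\ep}\le C\ep^r\|F\|_r$. So \eqref{ag}
yields $\|(\lambda-A)^{-1}F\|_r\le C|\lambda|^{-1}\|F\|_r$. For large
$\lambda_0$, $(\lambda_0-A)^{-k}$ is an isomorphism of $\Lambda^r(\R^n)$ onto
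$\Lambda^s(\R^n)$ commuting with the resolvent. Hence the same bound holds in
$X=\Lambda^s(\R^n)$, with $D(A)=\Lambda^{d+s}(\R^n)$.

We apply Theorem \ref{CGL} with $\xi=\eta/\alpha$. Then $X_\xi=\Lambda^\theta$
and, if $\alpha>1$, $X_{\xi+1-1/\alpha}=\Lambda^{\theta_1}$. By Proposition
\ref{ell}(II)--(III), the solution is bounded in $\Lambda^{d+\theta}(\R^n)$. We
restrict it to $\Ob$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s3}

The first two lemmas use only (A1)--(A2). Note that
$\tau^{\beta_j}=\ep^{d+\theta-q_j}$ and
$\tau^{\beta_j-1}=\ep^{\theta_1-q_j}$.

\begin{lemma}\label{equiv}
If (I)--(IV) hold, then (V) is equivalent to the validity of \eqref{V} for
every $j$.
\end{lemma}

\begin{proof}
Let $q_j>\theta$. By Lemma \ref{spaces}(III),
$L_j(u_0-S_\ep u_0)=O(\tau^{\beta_j})$ and
$L_jS_\ep(f+Au_0)=O(\ep^{\theta-q_j})$. By Lemma \ref{mod}(II), \eqref{V} is
therefore equivalent to
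$\omega_2(h_j-L_ju_0-tL_jS_\ep u_1,\tau)=O(\tau^{\beta_j})$. By Lemma
\ref{mod}(I), this means that $h_j\in\Lambda^{\beta_j}([0,T];C(\dO))$ and
\begin{equation}\label{corner}
h_j(t)-L_ju_0-tL_jS_\ep u_1=O(\tau^{\beta_j}),\qquad 0\le t\le\tau .
\end{equation}
Clearly \eqref{corner} implies $h_j(0)=L_ju_0$. Assume this identity and the
stated regularity of $h_j$. If $\beta_j<1$, then
$L_jS_\ep u_1=O(\tau^{\beta_j-1})$, and \eqref{corner} holds. If $\beta_j>1$,
then $L_jS_\ep u_1=L_ju_1+O(\tau^{\beta_j-1})$, and by Taylor's formula
\eqref{corner} is equivalent to \eqref{Va}. If $\beta_j=1$, then on $[0,\tau]$
the function $h_j$ is within $O(\tau)$ of its linear interpolant, and
\eqref{corner} is equivalent to \eqref{Vb}.
\end{proof}

\begin{lemma}\label{nec}
If a solution of \eqref{P} satisfies (B), then (I)--(V) hold.
\end{lemma}

\begin{proof}
Conditions (I), (III) and $u_0\in\Lambda^{d+\theta}$ are clear. We have
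\begin{equation}\label{int}
u=u_0+tu_1+I^\alpha(Au+f).
\end{equation}
We first argue by interpolation, as in \cite[Lemma 3.1]{Gu}. If $\alpha\le1$,
then $\|u(t)-u(t')\|_\theta\le C|t-t'|^\alpha$. If $\alpha>1$, then \eqref{int}
gives $u_1\in\Lambda^\theta$ and $D_tu\in C^{\alpha-1}([0,T];\Lambda^\theta)$.
A difference quotient of $u$ at $t$, with step $\pm\tau$, is thus within
$C\tau^{\alpha-1}$ of $D_tu(t)$ in $\Lambda^\theta$. Its norm in
$\Lambda^{d+\theta}$ is at most $C\tau^{-1}$. Hence $D_tu$ is bounded in
$(\Lambda^\theta,\Lambda^{d+\theta})_{1-1/\alpha,\infty}=\Lambda^{\theta_1}$.
This proves (II), and shows that $u$ is Lipschitz continuous in
$\Lambda^{\theta_1}$. In both cases, interpolation with the bound in
$\Lambda^{d+\theta}$ gives
\begin{equation}\label{hol}
u\in C^\eta([0,T];\Lambda^{d+s}).
\end{equation}

For $k<k_j$, the order of $L_{jk}$ is less than $\theta$, so we can apply
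$L_{jk}$ to \eqref{int} under the integral sign. By induction we obtain (IV),
with $g_{jk}=L_{jk}u$ for $k\le k_j$. Consequently
\[
h_j-L_jS_\ep U=L_j(u-S_\ep u)+I^\alpha L_jS_\ep w,\qquad w=A(u-u_0).
\]
The first term is $O(\tau^{\beta_j})$. By \eqref{hol},
$w\in C^\eta([0,T];\Lambda^s)$, and $w(0)=0$. Since $q_j>s$, Lemmas
\ref{spaces}(III) and \ref{mod}(III) give, for any such $w$,
\begin{equation}\label{key}
\omega_2(I^\alpha L_jS_\ep w,\tau)
\le C\tau^{\alpha+\eta}\ep^{s-q_j}\|w\|_{C^\eta(\Lambda^s)}
=C\tau^{\beta_j}\|w\|_{C^\eta(\Lambda^s)}.
\end{equation}
Thus \eqref{V} holds for all $j$, and Lemma \ref{equiv} applies.
\end{proof}

From now on in this section we assume (A1)--(A4). We consider the problem
\begin{equation}\label{Z}
v=I^\alpha(Av+F),\qquad Bv=G,\qquad v\in C([0,T];\Lambda^{d+s}),
\end{equation}
with $(F,G)\in L^1(0,T;\mY^s)$.

\begin{lemma}\label{uniq}
Problem \eqref{Z} has at most one solution.
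\end{lemma}

\begin{proof}
Let $F=0$, $G=0$, and extend $v$ by zero to $t>T$. Then $e=v-I^\alpha Av$
vanishes on $[0,T]$ and grows at most polynomially in $\Lambda^s$. For large
real $z$, $(z^\alpha-A)\hat v(z)=z^\alpha\hat e(z)$ and $B\hat v(z)=0$. By
\eqref{ag}, $\|\hat v(z)\|_0\le C\|\hat e(z)\|_s\le Ce^{-zT}$. So
$\int_0^Te^{zt}v(T-t)\,dt$ stays bounded as $z\to+\infty$. A continuous
function with this property vanishes \cite[Chapter 4, Lemma 1.1]{Pa}.
\end{proof}

\begin{lemma}\label{scale}
Let $y\in C([0,T];\mY^s)$. If $(F,G)=\Phi*y$ or $(F,G)=\zeta_\tau*y$, then
\eqref{Z} has a solution, with $v,\D v\in C^\infty([0,T];\Lambda^{d+s})$. In
the second case, for $0\le i\le M$ and $t\in[0,T]$,
\[
\tau^i|D_t^iv(t)|_{d+s,\ep}+\tau^\alpha|\D v(t)|_{d+s,\ep}
\le C\sup_{t'\le T}|y(t')|_{s,\ep}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal R(z)=(z^\alpha-A,B)^{-1}$. It is holomorphic for
$|z|>R^{1/\alpha}$, $|\arg z|<\min\{\pi,\phi/\alpha\}$. We take operator norms
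from $(\mY^s,|\cdot|_{s,\ep})$ to $(\Lambda^{d+s},|\cdot|_{d+s,\ep})$. Both
norms involve only powers of $\ep$ with exponent in $[0,d+s]$. Comparing $\ep$
with $|z|^{-\alpha/d}$, we deduce from \eqref{ag} the case $i=0$ of
\[
\|\mathcal R^{(i)}(z)\|\le C|z|^{-i}\max\{|\tau z|,|\tau z|^{-1}\}^{\ell},
\qquad \ell=\alpha(d+s)/d\le M-2 .
\]
For $\operatorname{Re}z\ge\kappa:=2R^{1/\alpha}$, the cases $i=1,2$ follow from
Cauchy's estimates on discs of radius $c|z|$.

For $a\ge0$ put $H_a(z)=(\tau z)^a\hat\zeta(\tau z)\mathcal R(z)$. The function
$\hat\zeta$ vanishes to order $M$ at $0$, and it decreases rapidly, with its
derivatives, in the closed right half-plane. Therefore
\[
\|H_a^{(i)}(z)\|\le C\tau^i(1+|\tau z|)^{-2},\qquad
\operatorname{Re}z\ge\kappa,\quad i=0,1,2 .
\]
Let $K_a(t)=\frac1{2\pi i}\int_{\operatorname{Re}z=\kappa}e^{zt}H_a(z)\,dz$. As
$H_a$ is holomorphic and rapidly decreasing, $K_a$ is smooth, vanishes for
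$t\le0$, and has Laplace transform $H_a$. A direct estimate and two
integrations by parts give
$\|K_a(t)\|\le Ce^{\kappa t}\min\{\tau^{-1},\tau t^{-2}\}$. Hence
$\int_0^T\|K_a(t)\|\,dt\le C$.

Extend $y$ by zero and put $v=K_0*y$. Taking Laplace transforms, we see that
$v$ solves \eqref{Z}, that $\tau^iD_t^iv=K_i*y$, and that
$\tau^\alpha\D v=K_\alpha*y$. This proves the estimate. For the data $\Phi*y$,
the same construction works with $\hat\Phi(z)$ in place of
$\hat\zeta(\tau z)$.
\end{proof}

\begin{proposition}\label{bdry}
Suppose that $G_j\in\mB^{d+\theta-m_j}(\dO)$ and
$\omega_M(G_j,\tau)=O(\ep^{d+\theta-m_j})$ for every $j$. Then \eqref{Z}, with
$F=0$, has a solution satisfying (B).
\end{proposition}

\begin{proof}
The assumptions imply $G(0)=0$, so \eqref{rep} applies to $G$. Let $v_0$ and
$v_l$, $l\ge1$, be the solutions given by Lemma \ref{scale} for $F=0$ and
boundary data $\Phi*G$ and $\zeta_{\tau_l}*\psi_{\tau_l}*G$. By \eqref{psi} and
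Lemma \ref{spaces}(I),
\[
|(0,\psi_\tau*G)|_{s,\ep}\le C|(0,\psi_\tau*G)|_{\theta,\ep}
\le C\ep^{d+\theta}.
\]
Since $Av_l=\D v_l$, Lemma \ref{scale} gives, for $l\ge0$,
\[
|v_l(t)|_{d+s,\ep_l}\le C\ep_l^{d+\theta},\qquad
|Av_l(t)|_{d+s,\ep_l}\le C\ep_l^{\theta}.
\]
By the first bound, $v=\sum_lv_l$ converges in $C([0,T];\Lambda^{d+s})$, and so
solves \eqref{Z}. By the second bound and Lemma \ref{spaces}(II), which applies
because $\theta<d+s$, the function $\D v=Av$ is bounded in $\Lambda^\theta$.
Proposition \ref{ell}(II) now shows that $v$ is bounded in
$\Lambda^{d+\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Necessity is Lemma \ref{nec}, and uniqueness follows from Lemma \ref{uniq}.
Assume (I)--(V). Take $\tilde u$ from Proposition \ref{whole} and put
$\tilde g_j=B_j\tilde u$. By Lemma \ref{nec}, the data
$(f,\tilde g,u_0,u_1)$ also satisfy (I)--(V). Let $\tilde g_{jk}$ and
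$\tilde h_j$ be the corresponding functions.

The two sets of data share $f$, $u_0$, $u_1$, and hence $U$. Subtracting the
two versions of (IV), and those of \eqref{V}, we find
\[
g_{jk}-\tilde g_{jk}=I^\alpha(g_{j,k+1}-\tilde g_{j,k+1})\quad(k<k_j),\qquad
\omega_2(h_j-\tilde h_j,\tau)=O(\tau^{\beta_j}).
\]
Put $G_j=g_j-\tilde g_j$. Using Lemma \ref{mod}(II) $k_j$ times, we obtain
\[
\omega_{2k_j+2}(G_j,\tau)=O(\tau^{\alpha k_j+\beta_j})=O(\ep^{d+\theta-m_j}).
\]
As $2k_j+2\le M$, Proposition \ref{bdry} applies. If $v$ is the function it
provides, then $u=\tilde u+v$ solves \eqref{P} and satisfies (B).
\end{proof}

\begin{remark}\label{ex}
None of \eqref{Va}--\eqref{V} can be omitted. Take $\Omega=(0,1)$, $A=D_x^2$,
Dirichlet conditions, $g=0$ and $u_0=0$. Let $\chi$ be smooth, equal to $1$
near $0$ and to $0$ near $1$, and let $w=\chi(x)x^2\log x\in\Lambda^2$. By
Lemma \ref{spaces}(III), $(S_\ep w)''$ differs by $O(1)$ from the second
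difference quotient of $w$ with step $\pm\ep$. Hence
$(S_\ep w)''(0)=\alpha\log\tau+O(1)$ and $(S_\ep w)''(1)=O(1)$.

(a) Let $\theta<2<\alpha\theta$. The data $f=t$, $u_1=0$ satisfy the six
conditions listed in \cite[Theorem 1.1]{Gu}, but not \eqref{Va}.

(b) Let $\theta<2=\alpha\theta$ and $f_0=-\alpha\chi(x)\,t\log t$. By
\eqref{Vb}, neither $(f,u_1)=(f_0,0)$ nor $(f,u_1)=(0,w)$ gives a solution
satisfying (B). Their sum does, because the two singularities cancel.

(c) Let $\theta=2$, $u_1=0$ and $f=a(t)w(x)$, with $a$ continuous. Then $h_1=0$,
and \eqref{V} reads $|\log\tau|\,\omega_2(I^\alpha a,\tau)=O(\tau^\alpha)$. Let
$a=0$ on $[0,t_0]$, and $a(t)=|\log(t-t_0)|^{-1/2}$ for $t$ slightly larger
than $t_0$. The condition fails, since
$I^\alpha a(t_0+\tau)\ge c\tau^\alpha|\log\tau|^{-1/2}$. So \eqref{V} restricts
the data at every time, even for $\alpha=1$.
\end{remark}

\section{Proof of Theorem \ref{T2}}\label{s4}

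Conditions (I)--(VI) are necessary, by Theorem \ref{T1} and the equation. We
assume them, let $u$ be the solution satisfying (B), and put $y=\D u$. Then (D)
is equivalent to
\begin{equation}\label{goal}
Au\in\Lambda^b([0,T];C(\Ob)).
\end{equation}
Note that $\tau^b=\ep^\theta$ and $b<M-2$. The three lemmas below complete the
proof.

\begin{lemma}
If $\theta<d$ or $\alpha=1$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Let $\theta<d$, so that $b<2$. We write
\[
Au=A(u-S_\ep u)+AS_\ep(u_0+tu_1)+I^\alpha AS_\ep y .
\]
The first term is $O(\ep^\theta)$, the second is affine in $t$, and
$AS_\ep y=O(\ep^{\theta-d})$. By Lemma \ref{mod}(II),
$\tom_2(Au,\tau)=O(\tau^b)$.

Let $\alpha=1$. Since $u$ is bounded in $\Lambda^{d+\theta}$, the interpolation
inequality gives, for $\mu>0$ and $0<t\le T$,
\begin{equation}\label{a1}
\tom_M(Au,t)\le\mu t^{-1}\tom_M(u,t)+C_\mu t^b .
\end{equation}
By the equation and (VI),
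\[
\tom_{M+1}(u,t)\le t\,\tom_M(D_tu,t)\le\mu\,\tom_M(u,t)+C_\mu t^{1+b}.
\]
Let $Q_\delta=\sup_{\delta\le t\le T}t^{-1-b}\tom_M(u,t)$, which is finite. As
$M>1+b$, \eqref{march} gives $Q_\delta\le C\mu Q_\delta+C_\mu$, with constants
independent of $\delta$. Choosing $\mu$ small, we get
$\tom_M(u,t)\le Ct^{1+b}$. Now \eqref{a1} gives \eqref{goal}.
\end{proof}

Let now $\theta\ge d$ and $\alpha\ne1$. Then $m_j<\theta$, so $\D g_j=B_jy$. If
$\alpha>1$, then $\theta_1>\theta\ge d$ and $Au_1\in\Lambda^{\theta-d/\alpha}$.
We put
\[
w=y-Y=A(u-u_0-tu_1).
\]
The next proof separates the powers $t^i$ from the powers $t^{i+\alpha}$; a
related device is used in \cite{Gu17}.

\begin{lemma}
If \eqref{goal} holds, then (VII) holds.
\end{lemma}

\begin{proof}
Both $y$ and $w$ belong to $\Lambda^b([0,T];C(\Ob))$. From
$B_jy=B_jS_\ep y+O(\ep^{\theta-m_j})$ we get
$\tom_M(B_jy,\tau)=O(\ep^{\theta-m_j})$, which is the stated regularity of
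$\D g_j$. On $[0,\tau]$ we have
\[
w-I^\alpha AS_\ep y=A(1-S_\ep)(u-u_0-tu_1)=O(\ep^\theta).
\]
By Whitney's theorem there are $P_i,Q_i\in C(\Ob)$, depending on $\tau$, such
that on $[0,\tau]$
\[
w=\sum_{i<M}P_i\,(t/\tau)^i+O(\ep^\theta),\qquad
\tau^\alpha AS_\ep y=\sum_{i<M}Q_i\,(t/\tau)^i+O(\ep^\theta).
\]
Hence
\[
\sum_{i<M}\Big(P_i\sigma^i-\frac{i!}{\Gamma(i+1+\alpha)}Q_i\sigma^{i+\alpha}\Big)
=O(\ep^\theta),\qquad 0\le\sigma\le1 .
\]
As $\alpha\notin\N$, these $2M$ powers of $\sigma$ are linearly independent. So
all $P_i$ and $Q_i$ are $O(\ep^\theta)$. Thus $w=O(\ep^\theta)$ and
$AS_\ep y=O(\ep^{\theta-d})$ on $[0,\tau]$. The estimates in (VII) now follow
from Lemma \ref{spaces}(III) and
\[
AS_\ep Y=AS_\ep y-AS_\ep w,\qquad
\D g_j-B_jS_\ep Y=B_j(1-S_\ep)y+B_jS_\ep w .\qedhere
\]
\end{proof}

\begin{lemma}
If (VII) holds, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Fix $\tau$ and put
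\[
Z=I^\alpha S_\ep Y,\qquad e=u_1-S_\ep u_1,\qquad v=u-u_0-tS_\ep u_1-Z .
\]
Then $v=te+I^\alpha(y-S_\ep Y)$ and $Av=w+tAe-AZ$. Hence $v$ solves \eqref{Z}
with
\begin{align*}
F&=\frac{t^{1-\alpha}}{\Gamma(2-\alpha)}\,e+(1-S_\ep)(f+Au_0)
+t(AS_\ep u_1-S_\ep Au_1)+AZ,\\
G_j&=tB_je+I^\alpha(\D g_j-B_jS_\ep Y).
\end{align*}
We claim that, on $[0,T]$,
\begin{equation}\label{claim}
|\psi_\tau*(F,G)|_{\theta,\ep}\le C\ep^{d+\theta}.
\end{equation}

By (VI), $\tom_{M-2}(Y,\tau)=O(\ep^\theta)$. So (VII) and Lemma \ref{mod}(I)
give
\[
\omega_{M-2}(AS_\ep Y,\tau)=O(\ep^{\theta-d}),\qquad
\omega_{M-2}(\D g_j-B_jS_\ep Y,\tau)=O(\ep^{\theta-m_j}).
\]
Also $|\psi_\tau*t|\le C\tau$ and $B_je=O(\tau^{-1}\ep^{d+\theta-m_j})$. By
Lemma \ref{mod}(II) and \eqref{psi},
\begin{equation}\label{low}
\psi_\tau*AZ=O(\ep^\theta),\qquad \psi_\tau*G_j=O(\ep^{d+\theta-m_j}).
\end{equation}

Next we estimate in $\Lambda^{d+\theta}$. There the norms of $S_\ep(f+Au_0)$,
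$S_\ep Au_1$ and $S_\ep u_1$ are at most $C\ep^{-d}$, $C\tau^{-1}\ep^{-d}$ and
$C\tau^{-1}$, respectively. In this norm we thus have
$\omega_2(S_\ep Y,\tau)\le C\ep^{-d}$, and so $\omega_4(Z,\tau)\le C$.
Therefore
\begin{equation}\label{high}
\|\psi_\tau*Z\|_{d+\theta}+\|\psi_\tau*v\|_{d+\theta}\le C .
\end{equation}
Since $G=Bv$, \eqref{low} and \eqref{high} bound the contributions of $G$ and
$AZ$ to \eqref{claim}.

For the other terms of $F$, Lemma \ref{spaces} gives
$|(1-S_\ep)(f+Au_0)|_{\theta,\ep}\le C\ep^\theta$ and, if $\alpha>1$,
\[
|e|_{\theta,\ep}\le C\tau^{\alpha-1}\ep^\theta,\qquad
|AS_\ep u_1-S_\ep Au_1|_{\theta,\ep}\le C\tau^{-1}\ep^\theta .
\]
By scaling, $|\psi_\tau*t^{1-\alpha}|\le C\tau^{1-\alpha}$ for $1<\alpha<2$.
This proves \eqref{claim}.

The function $\zeta_\tau*\psi_\tau*v$ solves \eqref{Z} with data
$\zeta_\tau*\psi_\tau*(F,G)$. By Lemmas \ref{uniq} and \ref{scale} and
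\eqref{claim}, $D_t^i(\zeta_\tau*\psi_\tau*Av)=O(\tau^{b-i})$ for $i\le M$. We
have $w=Av+AZ-tAe$, where $Ae=O(\tau^{b-1})$. With \eqref{low}, this gives
\[
D_t^i(\zeta_\tau*\psi_\tau*w)=O(\tau^{b-i}),\qquad 0\le i\le M .
\]
The function $w$ does not depend on $\tau$, and $w(0)=0$. So \eqref{rep} yields
\[
\tom_M(w,\tau)\le C\tau^M+C\sum_{l\ge1}\min\{\tau_l^b,\tau^M\tau_l^{b-M}\}
\le C\tau^b .
\]
As $Au-w$ is affine in $t$, \eqref{goal} follows.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s5}

Let $\mathbb F$ be the space of pairs $(f,g)$ satisfying (I)--(V) with
$u_0=u_1=0$. By Lemma \ref{equiv}, it is a Banach space with the norm
\[
\sup_t\|f\|_\theta+\sum_j\Big(\sup_t\|g_j\|_{d+\theta-m_j}
+\sum_{k\le k_j}\sup_t\|g_{jk}\|_0
+\sup_{\tau\le1}\tau^{-\beta_j}\omega_2(h_j-L_jS_\ep I^\alpha f,\tau)\Big).
\]
By the hypothesis, Lemma \ref{nec} and the closed graph theorem, every $u$
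satisfying (B) with zero initial data obeys
\begin{equation}\label{apr}
\|u(T)\|_{d+\theta}\le C\|(\D u-Au,Bu)\|_{\mathbb F}.
\end{equation}
We test \eqref{apr} on concentrated approximate solutions, in the manner
customary for elliptic estimates.

Suppose that (A3) or (A4) fails at $x_0$, for $\lambda_0=z_0^\alpha$ with
$\operatorname{Re}z_0\ge0$. Then there is a nonconstant function $V_0$, bounded
with all its derivatives, such that $A^\#(x_0,D_x)V_0=\lambda_0V_0$. If (A3)
fails, $V_0$ is a plane wave in $\R^n$. Otherwise
$V_0=e^{i\xi\cdot x}w(x\cdot\mathbf n)$ is defined in the half-space
$x\cdot\mathbf n\ge0$, and $B_j^\#(x_0,D_x)V_0=0$ on its boundary.

Let $V=\chi(\mu\,\cdot)V_0$, where $\chi\in C_c^\infty(\R^n)$ equals $1$ near
$0$ and $\mu>0$ is small. If (A3) fails and $x_0\in\dO$, we translate $V$ so
that its support lies in the open half-space. Let $\Theta$ be a chart with
$\Theta(x_0)=0$ and $D\Theta(x_0)=I$, which flattens $\dO$ if $x_0\in\dO$. Put
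$v(x)=V(\Theta(x)/\ep)$ and $\lambda=\ep^{-d}\lambda_0$.

In the variable $\Theta(x)/\ep$, the coefficients of $\ep^dA$ and
$\ep^{m_j}B_j$ converge to those of $A^\#(x_0,D_x)$ and $B_j^\#(x_0,D_x)$,
locally in the norms of (A2). The errors caused by the cutoff are at most
$C\mu$, with all their derivatives. Hence, for $\ep<\ep(\mu)$ and $k\le k_j$,
\begin{gather*}
\ep^d|\lambda v-Av|_{\theta,\ep}+\ep^{m_j}|B_jv|_{d+\theta-m_j,\ep}
+\ep^{m_j+dk}\|L_{jk}v\|_0\le C\mu,\\
|v|_{d+\theta,\ep}\le C,\qquad \|v\|_{d+\theta}\ge c\,\ep^{-d-\theta},
\end{gather*}
with $c,C>0$ independent of $\mu$. The last bound holds because $V_0$ is not a
polynomial, so that it has a nonzero finite difference of order greater than
$d+\theta$.

Let $a_0(t)=e^{z_0t}\chi_0(\mu t)$, with $\chi_0\in C_c^\infty(\R)$ and
$\chi_0(0)=1$. By Laplace inversion, its derivative of order $\alpha$, taken
from any point to the left of its support, is
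\[
\frac1{2\pi}\int_\R(z_0+i\mu\xi)^\alpha e^{(z_0+i\mu\xi)t}\,
\mathcal F\chi_0(\xi)\,d\xi=:\lambda_0a_0(t)+e_0(t),
\]
where $\mathcal F$ is the Fourier transform. By dominated convergence,
$\delta:=\mu+\|e_0\|_{C^1((-\infty,0])}$ tends to $0$ with $\mu$. Also
$\|a_0\|_{C^2((-\infty,0])}\le C$.

Put $a(t)=a_0((t-T)/\tau)$, $e(t)=e_0((t-T)/\tau)$ and $u=a(t)v(x)$. For small
$\tau$, $u$ vanishes near $t=0$, and its data satisfy
\[
f=\ep^{-d}e\,v+a\,(\lambda v-Av),\qquad g_{jk}=a\,L_{jk}v .
\]
The preceding estimates bound the first three terms of
$\|(f,g)\|_{\mathbb F}$ by $C\delta\ep^{-d-\theta}$. For $0<\tau'\le1$, they
also give
\begin{gather*}
\omega_2(h_j,\tau')\le C\mu(\tau'/\tau)^{\beta_j}\ep^{-q_j}
=C\mu(\tau')^{\beta_j}\ep^{-d-\theta},\\
\|f\|_{C^\eta(\Lambda^s)}\le C\delta\tau^{-\eta}\ep^{-d-s}
=C\delta\ep^{-d-\theta}.
\end{gather*}
By \eqref{key}, applied to $f$, the last term of the norm obeys the same bound.
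Since $u(T)=v$, \eqref{apr} yields $c\le C\delta$. This is false for small
$\mu$. \hfill$\square$

\end{document}
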